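\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Resonant Rigidity of a Sound-Soft Ball\\ in All Dimensions $4m+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scattering by an arbitrary compact obstacle in $\R^d$ with the Dirichlet boundary condition. For every $d=4m+1\geq5$ we prove that an obstacle with the same resonances as a ball is a translate of that ball, up to a set of zero capacity. The obstacle need not be smooth, connected or symmetric. The result follows from a sharp inequality between two numbers computed from the resonances, and the deficit in this inequality controls the distance from the obstacle to a ball. In dimensions $4m+3\geq7$ we obtain uniqueness only under an additional bound on the capacity.
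\end{abstract}

\section{Introduction}

Hassell and Zworski \cite{HZ} discovered that a ball in $\R^3$ can be recognized from its scattering resonances: a smooth connected obstacle with the Dirichlet resonances of a ball is a ball of the same radius. Christiansen \cite{C08} proved a theorem of this kind for smooth obstacles in all odd dimensions, with the Neumann boundary condition. Related results are surveyed in \cite{DH}. We have found no published result for the Dirichlet condition in odd dimensions $d\geq5$, and that case is the subject of this paper.

For the interior problem the answer is immediate, since the eigenvalues determine the volume and the Faber--Krahn inequality applies. Resonances are not known to determine the volume. They determine the scattering determinant up to a factor $e^{ig(k)}$, where $g$ is a polynomial whose leading coefficient is mixed with the volume in the trace formula. As explained in \cite{C08}, $g$ has one unknown coefficient in the Neumann problem and two in the Dirichlet problem. The proof in \cite{C08} also needs a certain heat invariant to be a definite quadratic form in the principal curvatures. The corresponding Dirichlet invariant is indefinite.

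We use no curvature invariants, and therefore the boundary may be arbitrarily rough. Instead, the capacity of the obstacle is estimated from both sides. The lower bound comes from a combination of the volume and a low frequency coefficient which is determined by the resonances. The upper bound comes from the first purely imaginary resonance. Lax and Phillips \cite{LP} estimated imaginary resonances by comparison with inscribed and circumscribed balls, whereas we compare with the ball of the same capacity. The two bounds coincide only for a ball.

The lower bound holds in all odd dimensions $d\geq5$. We can prove the upper bound only for $d=4m+1$. Thus the problem is solved here for $d=5,9,13,17,\dots$, and it is not solved for $d=7,11,15,\dots$.

Let $d\geq5$ be odd. An \emph{obstacle} is a compact set $\Ob\subset\R^d$ with connected complement $\Omega$. Let $P$ be the operator $-\Delta$ in $L^2(\Omega)$ with the form domain $H^1_0(\Omega)$. The resolvent $(P-k^2)^{-1}:L^2_{comp}\to L^2_{loc}$ continues meromorphically from the half-plane $\Im k>0$ to $\mathbb C$. Its poles $k_n$, repeated according to multiplicity, are the \emph{resonances}. They lie in the half-plane $\Im k<0$. Put
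\begin{equation}\label{prod}
p(k)=\prod_n\frac{E(-k/k_n)}{E(k/k_n)},\qquad
E(z)=(1-z)\exp\Big(z+\frac{z^2}2+\dots+\frac{z^d}d\Big).
\end{equation}
Our two numbers are
\begin{equation}\label{rO}
r(\Ob)=\min\{r>0:\ -ir\text{ is a resonance}\}
\end{equation}
and the \emph{resonance volume}
\begin{equation}\label{VO}
V(\Ob)=-\lim_{t\to+0}\frac{(4\pi t)^{d/2}}{2\pi i}\int_0^\infty e^{-tk^2}\frac{p'(k)}{p(k)}\,dk .
\end{equation}
We will show that the limit exists.

Denote by $B_R$ the closed ball of radius $R$ centered at the origin, by $|\cdot|$ the Lebesgue measure, and by $\omega_n$ the volume of the unit ball in $\R^n$. The capacity $\cp\Ob$ is the infimum of $\int|\nabla v|^2dx$ over $v\in C_0^\infty(\R^d)$ equal to one near $\Ob$. The \emph{capacity radius} $a=a(\Ob)$ and the constant $\gamma$ are defined by
\[
\cp\Ob=\cp B_a=d(d-2)\omega_da^{d-2},\qquad \gamma=\frac{3d-4}{d-4}.
\]

We now state the results.

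\begin{theorem}\label{t1}
Let $d=4m+1$, $m\geq1$. If an obstacle $\Ob\subset\R^d$ has the same resonances as $B_R$, with multiplicities, then $\Ob$ is the union of a translate of $B_R$ and a set of zero capacity.
\end{theorem}

\noindent{\bf Remark.} Sets of zero capacity do not change $P$, so they cannot be excluded. The connectedness of $\Omega$ is no restriction in this theorem, since a bounded component would produce real poles of the resolvent.

\medskip
Theorem \ref{t1} is the case $\varepsilon=0$ of the next statement, in which $r_d=r(B_1)$.

\begin{theorem}\label{t2}
Let $d=4m+1$, $m\geq1$, and $\cp\Ob>0$. Then

1) $\Ob$ has a purely imaginary resonance, and
\[
a(\Ob)\leq\rho:=r_d/r(\Ob);
\]

2) the number
\[
\varepsilon=1-\frac{V(\Ob)}{\gamma|B_\rho|}
\]
is non-negative, and it vanishes if and only if $\Ob$ is the union of a ball and a set of zero capacity;

3) with a constant $C$ which depends only on $d$,
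\[
(1-\gamma^2\varepsilon)|B_\rho|\leq|\Ob|\leq|B_\rho|,\qquad
\inf_{x\in\R^d}|\Ob\,\triangle\,(x+B_\rho)|\leq C\sqrt\varepsilon\,|B_\rho| .
\]
\end{theorem}

In the remaining dimensions we have the following weaker result.

\begin{theorem}\label{t3}
Let $d\geq5$ be odd. If $\Ob$ has the same resonances as $B_R$ and $\cp\Ob\leq\cp B_R$, then the conclusion of Theorem \ref{t1} holds.
\end{theorem}

Section 2 describes the imaginary resonances of a ball and the fundamental solutions related to them. In section 3 we state three lemmas and deduce Theorems \ref{t1} and \ref{t2} from them. The bound for $r(\Ob)$ rests on a minimization problem in $\R^{d-4}$, which is solved in section 4 and applied in section 5. The resonance volume is calculated in section 6 and estimated in section 7. Section 8 deals with $d=4m+3$. The low frequency expansion needed in section 6 is derived in the Appendix.

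\section{Imaginary resonances of a ball}

For odd $j\geq1$, the outgoing fundamental solution of $-\Delta-k^2$ in $\R^j$ is
\begin{equation}\label{fund}
G^j_k(t)=\Big(-\frac1{2\pi t}\frac d{dt}\Big)^{(j-1)/2}\frac{ie^{ikt}}{2k},\qquad t=|x|.
\end{equation}
We use the same symbol for a radial function and for its profile. Recall (see \cite[Chapters 2, 3]{DZ}) that
\begin{equation}\label{stone}
G^j_k(x)-G^j_{-k}(x)=\frac{ik^{j-2}}{2(2\pi)^{j-1}}\int_{S^{j-1}}e^{ik\alpha\cdot x}d\alpha .
\end{equation}
For $r>0$ put $g_j=G^j_{ir}$ and $h_j=G^j_{-ir}$. The function $g_j$ is positive, and its Fourier transform is $(|\xi|^2+r^2)^{-1}$. The function $h_j$ is real and grows exponentially. For instance,
\[
h_1=-\frac{e^{rt}}{2r},\qquad h_3=\frac{e^{rt}}{4\pi t},\qquad h_5=\frac{(1-rt)e^{rt}}{8\pi^2t^3}.
\]
Formula (\ref{stone}) gives
\begin{equation}\label{hg}
h_j(x)=g_j(x)-(-1)^{(j-1)/2}\frac{r^{j-2}}{2(2\pi)^{j-1}}\int_{S^{j-1}}e^{r\alpha\cdot x}d\alpha .
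\end{equation}
From (\ref{fund}) and the equation $h_j''+(j-1)h_j'/t=r^2h_j$ we obtain
\begin{equation}\label{rec}
h_j'=-2\pi t\,h_{j+2},\qquad 4\pi^2t^2h_{j+4}=r^2h_j+2\pi j\,h_{j+2}.
\end{equation}

\begin{lemma}\label{lh}
If $j\equiv3\pmod4$, then $h_j>0$. If $j\equiv1\pmod4$, then $h_j$ is strictly decreasing and tends to $-\infty$ at infinity. In the latter case, for $j\geq5$, it has exactly one zero $t=r_j/r$, where $r_j$ does not depend on $r$, and $r_{j+4}>r_j$.
\end{lemma}

\noindent{\bf Proof.} The positivity and the limit at infinity follow from (\ref{hg}), and then the monotonicity follows from the first relation (\ref{rec}). For $j\geq5$ we have $h_j(+0)=+\infty$, so there is exactly one zero. It has the stated form because $r^{2-j}h_j$ is a function of $rt$. By the second relation (\ref{rec}), $h_{j+4}>0$ wherever $h_j\geq0$. Hence $r_{j+4}>r_j$. \qed

\medskip
Separation of variables shows that the resonances of $B_R\subset\R^d$ are the zeros of the functions $k\mapsto G_k^{d+2l}(R)$, where $l=0,1,\dots$ is the degree of a spherical harmonic. If $d=4m+1$, then by Lemma \ref{lh} the first imaginary resonance corresponds to $l=0$, and
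\begin{equation}\label{rball}
r(B_R)=r_d/R .
\end{equation}
Thus the two meanings of $r_d$ agree. For example, $r_5=1$, and $r_9$ is the real root of $r^3-6r^2+15r-15$.

We will use twice the mean value property of the equation $\Delta v=r^2v$. It implies that if $f$ is a radial measure supported in the unit ball of $\R^j$, then $h_j*f$ is a constant multiple of $h_j$ outside that ball.

\section{Outline of the proof of Theorems \ref{t1} and \ref{t2}}

An obstacle of zero capacity has no resonances, so we assume from now on that $\cp\Ob>0$. Write $G_k=G^d_k$ and $G=G^d_0$. Let $\mu$ be the equilibrium measure of $\Ob$, and let $u=G*\mu$. The following properties are classical \cite{La}:
\[
\mu(\Ob)=\iint G(x-y)\,d\mu(x)d\mu(y)=\int|\nabla u|^2dx=\cp\Ob ,
\]
$u=1$ on $\Ob$ outside a set of zero capacity, $u$ is harmonic in $\Omega$, and $0<u<1$ there. Since $u=O(|x|^{2-d})$ and $d\geq5$, we have $u\in L^2(\R^d)$. Put
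\begin{equation}\label{Q}
Q(\Ob)=\sup\Big\{\int_\Omega\big(4u\dv W-|\nabla W|^2\big)dx:\ W\in C_0^\infty(\Omega;\R^d)\Big\},
\end{equation}
where $|\nabla W|^2=\sum_{i,l}(\partial_iW_l)^2$.

The next three lemmas are proved in sections 5, 6 and 7, respectively.

\begin{lemma}\label{lr}
If $d=4m+1\geq5$, then $\Ob$ has a resonance $-ir$ with $0<r\leq r_d/a(\Ob)$.
\end{lemma}

\begin{lemma}\label{lV}
For every odd $d\geq5$ the limit (\ref{VO}) exists, and
\[
V(\Ob)=|\Ob|+\tfrac12Q(\Ob).
\]
\end{lemma}

\begin{lemma}\label{lI}
For every odd $d\geq5$ we have $V(B_R)=\gamma|B_R|$. If $a=a(\Ob)$, then $|\Ob|\leq|B_a|$ and
\begin{equation}\label{iso}
V(\Ob)\leq\gamma|B_a|-\gamma^{-1}\big(|B_a|-|\Ob|\big).
\end{equation}
\end{lemma}

We also need the quantitative isocapacitary inequality of De Philippis, Marini and Mukoseeva \cite{DMM}: if $|\Ob|=|B_b|>0$, then
\begin{equation}\label{dmm}
\min_x\Big(\frac{|\Ob\,\triangle\,(x+B_b)|}{|B_b|}\Big)^2\leq C(d)\Big(\frac{\cp\Ob}{\cp B_b}-1\Big).
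\end{equation}
It passes from open sets to compact sets, since the volume and the capacity of the $\delta$-neighborhood of $\Ob$ tend to those of $\Ob$ as $\delta\to0$.

\medskip
\noindent{\bf Proof of Theorem \ref{t2}.} The first statement is Lemma \ref{lr}. Thus $|\Ob|\leq|B_a|\leq|B_\rho|$. Since $\gamma>1$, (\ref{iso}) gives
\[
\varepsilon\gamma|B_\rho|\geq\gamma\big(|B_\rho|-|B_a|\big)+\gamma^{-1}\big(|B_a|-|\Ob|\big)
\geq\gamma^{-1}\big(|B_\rho|-|\Ob|\big)\geq0 .
\]
This shows that $\varepsilon\geq0$ and proves the bounds for $|\Ob|$.

The estimate of the symmetric difference is trivial if $\gamma^2\varepsilon\geq1/2$, because its left side does not exceed $2|B_\rho|$. If $\gamma^2\varepsilon<1/2$, define $b$ by $|B_b|=|\Ob|$. Then
\[
(1-\gamma^2\varepsilon)\rho^d\leq b^d\leq a^d\leq\rho^d .
\]
Hence the right side of (\ref{dmm}) is at most $C\varepsilon$, and $|B_\rho\setminus B_b|\leq\gamma^2\varepsilon|B_\rho|$. The third statement follows.

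Let $\varepsilon=0$. Then $a=b=\rho$, and by (\ref{dmm}) there is a closed ball $B$ of radius $\rho$ with $|\Ob\,\triangle\,B|=0$. Since $\Ob$ is closed, it contains $B$. Let $\mu_B$ and $u_B$ be the equilibrium measure and potential of $B$. Then $\int u\,d\mu_B=\cp B$, and therefore
\[
\int|\nabla(u-u_B)|^2dx=\cp\Ob-\cp B=0 .
\]
Thus $u=u_B<1$ on $\Ob\setminus B$, so this set has zero capacity. Conversely, $\varepsilon=0$ for a ball by (\ref{rball}) and Lemma \ref{lI}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{t1}.} The numbers (\ref{rO}) and (\ref{VO}) depend only on the resonances. Hence $\rho=R$ and $\varepsilon=0$, and Theorem \ref{t2} applies. \qed

\section{A minimization problem in $\R^{d-4}$}

In this section and the next, $d=4m+1\geq5$, $j=d-4$ and $r=r_d$. Thus $j\equiv1\pmod4$ and $h_{j+4}(1)=0$. For real compactly supported $f\in L^2(\R^j)$ put
\[
J(f)=\int f^2dy-r^2\iint h_j(y-z)f(y)f(z)\,dy\,dz .
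\]
Consider the probability density
\[
f_0(y)=c_0(1-|y|^2)_+,\qquad c_0=\pi/\omega_{j+2}.
\]

\begin{lemma}\label{lmin}
$J(f)\geq J(f_0)$ for every compactly supported probability density $f\in L^2(\R^j)$.
\end{lemma}

The functional $J$ is not convex, but its restriction to even functions is. We reduce the problem to that class by rearrangement. After that we combine convexity with the Euler--Lagrange relations, as is done for attractive--repulsive energies in \cite{Lo,FM}.

\medskip
\noindent{\bf Proof.} Let $f^*$ be the symmetric decreasing rearrangement of $f$. By Lemma \ref{lh}, the function $(h_j+M)_+$ is integrable and symmetric decreasing. For large $M$ it equals $h_j+M$ on the differences of points of the support of $f$, and likewise for $f^*$. The Riesz rearrangement inequality \cite[Theorem 3.7]{LL} therefore gives
\[
\iint h_j(y-z)f(y)f(z)\,dy\,dz\leq\iint h_j(y-z)f^*(y)f^*(z)\,dy\,dz .
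\]
Rearrangement preserves the $L^2$ norm, so $J(f)\geq J(f^*)$. We may thus assume that $f$ is radial.

Next we calculate $U=f_0-r^2h_j*f_0$. Since $h_j$ is a fundamental solution,
\begin{equation}\label{eqU}
(-\Delta+r^2)U=-\Delta f_0=2jc_0\mathbf 1_{|y|<1}-2c_0\,dS,
\end{equation}
where $dS$ is the surface measure on the unit sphere. Put $\lambda=2jc_0/r^2$ and
\[
U_0(y)=\lambda\quad\text{for }|y|\leq1,\qquad U_0(y)=\lambda\,\frac{h_j(y)}{h_j(1)}\quad\text{for }|y|>1 .
\]
The equality $h_{j+4}(1)=0$ and (\ref{rec}) show that
\begin{equation}\label{match}
r^2h_j(1)=jh_j'(1)=-2\pi j\,h_{j+2}(1)<0 .
\end{equation}
Hence $U_0$ is continuous, and its radial derivative jumps by $\lambda r^2/j=2c_0$ across the sphere. So $U_0$ also satisfies (\ref{eqU}). The difference $U-U_0$ solves $\Delta v=r^2v$ in the whole space, and it is a multiple of $h_j$ for $|y|>1$. By analyticity it is the same multiple of $h_j$ for all $y\neq0$. Since $h_j$ is not smooth at the origin, $U=U_0$. The function $h_j$ is decreasing and $h_j(1)<0$. Consequently,
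\begin{equation}\label{EL}
U=\lambda\ \text{ on the support of }f_0,\qquad U\geq\lambda\ \text{ in }\R^j .
\end{equation}

Finally, let $v=f-f_0$. This function is even, so (\ref{hg}) gives
\[
J(v)=\frac1{(2\pi)^j}\int\frac{|\xi|^2|\hat v(\xi)|^2}{|\xi|^2+r^2}\,d\xi
+\frac{r^{j}}{2(2\pi)^{j-1}}\int_{S^{j-1}}\Big(\int e^{r\alpha\cdot y}v(y)\,dy\Big)^2d\alpha\geq0 .
\]
Together with (\ref{EL}) this yields
\[
J(f)-J(f_0)=2\int Uv\,dy+J(v)=2\int(U-\lambda)f\,dy+J(v)\geq0 .
\]
The lemma is proved. \qed

\section{Estimate of the first imaginary resonance}

We transfer Lemma \ref{lmin} to $\R^d$ by averaging over projections onto subspaces of codimension four. The fact that the mean square of the projected densities is a Riesz energy is familiar from the projection theorems of geometric measure theory \cite{Ma}. We need a similar identity for the kernel $G-h_d$.

\begin{lemma}\label{lsph}
Let $r=r_d$. If $\nu$ is a compactly supported probability measure in $\R^d$ with finite Newtonian energy, then
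\begin{equation}\label{sph}
\iint h_d(x-y)\,d\nu\,d\nu\leq\iint G(x-y)\,d\nu\,d\nu-\frac1{\cp B_1}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Let $L:\R^d\to\R^j$ be a Haar distributed orthogonal transformation followed by the projection onto the first $j$ coordinates. Denote the average over $L$ by $\mathbb E$. Let
\[
(M_nF)(t)=nt^{-n}\int_0^tF(s)s^{n-1}ds
\]
be the mean of a radial function over the ball of radius $t$ in $\R^n$. The uniform measure on a sphere in $\R^{n+2}$ projects to the uniform measure on the ball of the same radius in $\R^n$. Applying this with $n=j+2$ and $n=j$, we find for $t=|x|>0$ that
\begin{equation}\label{arch}
\mathbb EF(Lx)=(M_{j+2}M_jF)(t)=t^{-j}\int_{\R^j}F(y)f_0(y/t)\,dy .
\end{equation}
In particular, every projection of the uniform probability measure $\sigma$ on the unit sphere of $\R^d$ has the density $f_0$.

Take for $F$ the heat kernel $F_\delta$ of $\R^j$ at time $\delta$. By (\ref{arch}), $\mathbb EF_\delta(Lx)$ is at most $c_0|x|^{-j}$ and tends to this value as $\delta\to0$. On the other hand, by Plancherel's formula, $\iint F_\delta(Lx-Ly)\,d\nu\,d\nu$ increases as $\delta\to0$ to the squared $L^2$ norm of the image of $\nu$ under $L$. Since $j<d-2$, the kernel $|x-y|^{-j}$ is integrable with respect to $\nu\otimes\nu$. Hence the image has a density $f_L\in L^2(\R^j)$ for almost every $L$, and
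\[
\mathbb E\int f_L^2\,dy=c_0\iint|x-y|^{-j}d\nu\,d\nu .
\]
The function $M_{j+2}M_j|h_j|$ is $O(1+t^{2-j})$ for bounded $t$. So Fubini's theorem applies to the second term of $J$, and
\begin{equation}\label{EJ}
\mathbb EJ(f_L)=\iint K(x-y)\,d\nu\,d\nu,\qquad K(t)=c_0t^{-j}-r^2(M_{j+2}M_jh_j)(t).
\end{equation}

Let us calculate $K$. We have $r^2s^{n-1}h_n=(s^{n-1}h_n')'=-2\pi(s^nh_{n+2})'$. As $s\to0$, the function $s^nh_{n+2}(s)$ tends to the constant $s^nG_0^{n+2}(s)=(2\pi n\omega_n)^{-1}$. Integration gives
\[
r^2M_nh_n=2\pi n\,(G_0^{n+2}-h_{n+2}).
\]
We use this with $n=j$ and then with $n=j+2$. Since
\[
2\pi j\,M_{j+2}G_0^{j+2}=\frac{j+2}{2\omega_j}\,t^{-j}=c_0t^{-j},
\]
the result is
\[
K=2\pi j\,M_{j+2}h_{j+2}=\frac{4\pi^2j(j+2)}{r^2}\,(G-h_d).
\]

By Lemma \ref{lmin}, the left side of (\ref{EJ}) is at least $J(f_0)$, which is its value for $\nu=\sigma$. Thus
\[
\iint(G-h_d)(x-y)\,d\nu\,d\nu\geq\iint(G-h_d)(x-y)\,d\sigma\,d\sigma .
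\]
On the unit sphere $G*\sigma=1/\cp B_1$. The potential $h_d*\sigma$ is continuous and is a multiple of $h_d$ outside the sphere, so it vanishes on the sphere. This proves (\ref{sph}). \qed

\medskip
To relate (\ref{sph}) to resonances we need single layer potentials on an arbitrary compact set. Let $\dot H^{-1}$ be the Hilbert space of distributions with the scalar product
\[
(\phi,\psi)=(2\pi)^{-d}\int\hat\phi\,\overline{\hat\psi}\,|\xi|^{-2}d\xi ,
\]
and let $\HH$ be its closed subspace of distributions supported in $\Ob$. On $\HH$ this norm is equivalent to that of $H^{-1}(\R^d)$. We write $\langle\phi,v\rangle$ for the bilinear pairing of $\phi\in\HH$ and $v\in H^1_{loc}(\R^d)$. Fix $\chi\in C_0^\infty(\R^d)$ equal to one near $\Ob$. Since $\HH$ is the annihilator of $C_0^\infty(\Omega)$, the Dirichlet condition $\chi v\in H_0^1(\Omega)$ holds if and only if $\langle\phi,v\rangle=0$ for all $\phi\in\HH$.

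Define the operator $A(k)$ in $\HH$ by
\[
(A(k)\phi,\psi)=\langle\overline\psi,G_k*\phi\rangle .
\]
It is entire in $k$, and $A(0)=I$. The operator $A(k)-I$ is compact, because $-\Delta\big((G_k-G)*\phi\big)=k^2G_k*\phi$, and so convolution with $G_k-G$ maps $\HH$ into $H^3_{loc}$. For imaginary $k$ the kernel $G_k$ is real and even, and $A(k)$ is self-adjoint.

\medskip
\noindent{\bf Proof of Lemma \ref{lr}.} After a dilation we may assume that $a(\Ob)=1$. Apply (\ref{sph}) to $\nu=\mu/\cp\Ob$. The right side vanishes, and hence $(A(-ir_d)\mu,\mu)\leq0$. The bottom of the spectrum of $A(-i\tau)$ is continuous in $\tau$ and equals one for $\tau=0$. So it vanishes for some $\tau\in(0,r_d]$. Since $A-I$ is compact, $A(k)\phi=0$ for $k=-i\tau$ and some $\phi\neq0$.

The function $w=G_k*\phi$ satisfies $(\Delta+k^2)w=0$ in $\Omega$ and the Dirichlet condition. It vanishes almost everywhere on $\Ob$ and is not identically zero, so it is non-trivial in $\Omega$. It is outgoing in the sense that, for large $|x|$, it equals the convolution of $G_k$ with a function from $C_0^\infty$. Indeed, $(1-\chi)w=G_k*([\Delta,\chi]w)$. A number $k\neq0$ for which a non-trivial outgoing solution exists is a resonance \cite[Theorem 4.9]{DZ}. \qed

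\section{Calculation of the resonance volume}

The operator $P$ is a black box Hamiltonian in the sense of \cite{SZ}, \cite[Chapter 4]{DZ}, with no condition on $\partial\Ob$. Indeed, local compactness follows from the inclusion $H_0^1(\Omega)\subset H^1(\R^d)$. Also, by the minimax principle, the Dirichlet Laplacian on a large torus with $\Ob$ removed has $O(R^d)$ eigenvalues below $R^2$. The operator $P$ has no eigenvalues and no resonance at zero. Let $S(k)$ be the scattering matrix and $s(k)=\det S(k)$. We use two known facts about such operators.

(a) \emph{Factorization} \cite{Z}. The product (\ref{prod}) converges, and $s(k)=e^{ig(k)}p(k)$, where $g$ is a polynomial of degree at most $d$.

(b) \emph{The Birman--Krein formula} (see \cite{C98} for black box operators). If $e^{-tP}$ is extended by zero to $L^2(\R^d)$, then
\begin{equation}\label{BK}
\tr\big(e^{-tP}-e^{t\Delta}\big)=\frac1{2\pi i}\int_0^\infty e^{-tk^2}\frac{s'(k)}{s(k)}\,dk,\qquad t>0 .
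\end{equation}

These facts are used in \cite{HZ,C08} to extract heat invariants from the resonances. We keep instead the leading term, which involves $g$. The polynomial $g$ is given by the next lemma, which is proved in the Appendix.

\begin{lemma}\label{llow}
Let $d\geq5$ be odd. As $k\to+0$,
\[
\log s(k)=\frac{i\omega_d}{2(2\pi)^{d-1}}\Big(-d\cp(\Ob)\,k^{d-2}+Q(\Ob)\,k^d\Big)+O(k^{d+1}).
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lV}.} Since $\log p(k)=O(k^{d+1})$, the polynomial in Lemma \ref{llow} is $ig(k)$, up to a multiple of $2\pi i$. Using $\omega_d\Gamma(1+d/2)=\pi^{d/2}$, we obtain
\begin{equation}\label{gpart}
\frac{(4\pi t)^{d/2}}{2\pi}\int_0^\infty e^{-tk^2}g'(k)\,dk=\tfrac12Q(\Ob)-t\cp\Ob .
\end{equation}

We split the trace (\ref{BK}) according to $L^2(\R^d)=L^2(\Ob)\oplus L^2(\Omega)$. The Feynman--Kac formula gives
\[
(4\pi t)^{d/2}\tr\big(e^{-tP}-e^{t\Delta}\big)=-|\Ob|-\int_\Omega w_t(x)\,dx,
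\]
where $w_t(x)$ is the probability that the Brownian bridge of duration $t$ from $x$ to $x$, with generator $\Delta$, meets $\Ob$. For this to happen, one of its coordinates must deviate by at least $\operatorname{dist}(x,\Ob)/\sqrt d$. By the reflection principle,
\[
0\leq w_t(x)\leq2d\exp\big(-\operatorname{dist}(x,\Ob)^2/(dt)\big).
\]
So the integral of $w_t$ tends to zero as $t\to0$, by dominated convergence. Now substitute $p'/p=s'/s-ig'$ into (\ref{VO}) and use (\ref{BK}) and (\ref{gpart}). We get $V(\Ob)=|\Ob|+\frac12Q(\Ob)$. \qed

\section{Estimate of the resonance volume}

We first prove two bounds for $Q$, both of which are attained by a ball. Lemma \ref{lI} will follow from a suitable convex combination of them. Put $q=d/(d-2)$.

\begin{lemma}\label{lQ}
We have
\begin{equation}\label{twoQ}
Q(\Ob)\leq4\int_\Omega u^2dx,\qquad Q(\Ob)\leq d\int_\Omega\big(u^2-u^{2q}\big)dx .
\end{equation}
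For $\Ob=B_a$ all three quantities equal $\frac{4d}{d-4}|B_a|$.
\end{lemma}

\noindent{\bf Proof.} Let $W\in C_0^\infty(\Omega;\R^d)$. All integrals in this proof are over $\Omega$. Integration by parts gives
\begin{equation}\label{divcurl}
\int|\nabla W|^2=\int(\dv W)^2+\sum_{i<l}\int(\partial_iW_l-\partial_lW_i)^2 .
\end{equation}
Since $4u\dv W-(\dv W)^2\leq4u^2$, the first bound follows.

For the second bound, put $\varphi=u-u^q$. This function is smooth and positive in $\Omega$, and
\[
\nabla\varphi=(1-qu^{q-1})\nabla u,\qquad -\Delta\varphi=q(q-1)u^{q-2}|\nabla u|^2 .
\]
Write $W=\varphi Z$ and $\zeta=-Z\cdot\nabla u$. The usual ground state substitution yields
\begin{equation}\label{gs}
\int|\nabla W|^2=\int\varphi^2|\nabla Z|^2-\int\varphi\,\Delta\varphi\,|Z|^2
\geq\int\varphi^2|\nabla Z|^2+q(q-1)\int\varphi u^{q-2}\zeta^2 .
\end{equation}
The inequality $|\nabla Z-I|^2\geq0$ means that $|\nabla Z|^2\geq2\dv Z-d$. After integration by parts this gives
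\begin{equation}\label{gs2}
\int\varphi^2|\nabla Z|^2\geq4\int\varphi(1-qu^{q-1})\zeta-d\int\varphi^2 .
\end{equation}
Also $\int u\dv W=\int\varphi\zeta$. Combining this with (\ref{gs}) and (\ref{gs2}), we get
\[
\int\big(4u\dv W-|\nabla W|^2\big)\leq d\int\varphi^2+q\int\varphi u^{q-2}\big(4u\zeta-(q-1)\zeta^2\big).
\]
The last bracket does not exceed $4u^2/(q-1)$, and $4q/(q-1)=2d$. Hence the right side is at most
\[
d\int\varphi(\varphi+2u^q)=d\int(u^2-u^{2q}).
\]

It remains to consider a ball, and by scaling we take $a=1$. Then $u=|x|^{2-d}$ in $\Omega$, so that $\int u^2=d\omega_d/(d-4)$ and $\int u^{2q}=\omega_d$. Both right sides in (\ref{twoQ}) equal $4d\omega_d/(d-4)$. The field $W=(|x|^{2-d}-|x|^{-d})x$ vanishes on the sphere, has a symmetric Jacobian matrix, and satisfies $\dv W=2u$. Since $d\geq5$, it is a limit of fields from $C_0^\infty(\Omega;\R^d)$ in the norm $\|\nabla W\|_{L^2}$. By (\ref{divcurl}), the functional in (\ref{Q}) takes the value $4\int u^2$ on it. \qed

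\medskip
\noindent{\bf Proof of Lemma \ref{lI}.} Lemmas \ref{lV} and \ref{lQ} give
\[
V(B_R)=\Big(1+\frac{2d}{d-4}\Big)|B_R|=\gamma|B_R| .
\]

Let $u_a=\min\{1,(a/|x|)^{d-2}\}$ be the equilibrium potential of $B_a$. We recall the classical comparison of level sets \cite{PS}:
\begin{equation}\label{level}
|\{u\geq t\}|\leq|\{u_a\geq t\}|,\qquad0<t\leq1 .
\end{equation}
Indeed, the function $v=\min\{u/t,1\}$ satisfies
\[
\int|\nabla v|^2dx=t^{-1}\int\nabla u\cdot\nabla v\,dx=t^{-1}\int v\,d\mu=t^{-1}\cp\Ob .
\]
Its symmetric decreasing rearrangement has no larger Dirichlet integral, and it equals one on a ball of volume $|\{u\geq t\}|$. The capacity of this ball is therefore at most $t^{-1}\cp B_a$, which is the capacity of the ball $\{u_a\geq t\}$. This proves (\ref{level}). For $t=1$ we get $|\Ob|\leq|B_a|$.

Put $\beta=d/(3d-4)\in(0,1)$ and
\[
\Psi(t)=2\beta t^2+\frac d2(1-\beta)(t^2-t^{2q}).
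\]
With this choice of $\beta$,
\[
\Psi'(t)=dq(1-\beta)\,t\,(1-t^{2q-2})\geq0\quad\text{on }[0,1],\qquad 1-\Psi(1)=\gamma^{-1}.
\]
By Lemma \ref{lQ}, $\frac12Q(\Ob)\leq\int_\Omega\Psi(u)\,dx$. Since $u=1$ almost everywhere on $\Ob$, Lemma \ref{lV} and (\ref{level}) give
\[
V(\Ob)\leq\gamma^{-1}|\Ob|+\int_{\R^d}\Psi(u)\,dx\leq\gamma^{-1}|\Ob|+\int_{\R^d}\Psi(u_a)\,dx .
\]
Both inequalities are equalities for $\Ob=B_a$. Hence the last integral equals $(\gamma-\gamma^{-1})|B_a|$, and (\ref{iso}) is proved. \qed

\section{Dimensions $4m+3$}

\noindent{\bf Proof of Theorem \ref{t3}.} Lemmas \ref{lV} and \ref{lI} hold in every odd dimension $d\geq5$. By assumption $a\leq R$ and $V(\Ob)=\gamma|B_R|$. Then (\ref{iso}) forces $a=R$ and $|\Ob|=|B_R|$. We conclude by (\ref{dmm}), exactly as in the case $\varepsilon=0$ of Theorem \ref{t2}. \qed

\medskip
For $d=4m+3$, Lemma \ref{lh} shows that the first imaginary resonance of a ball corresponds to $l=1$, and $r(B_1)=r_{d+2}$. The assumption on the capacity in Theorem \ref{t3} could be dropped if one knew that $r(\Ob)\,a(\Ob)\leq r_{d+2}$ for all obstacles. We have not proved this inequality. The argument of section 5 does not give it, because $h_d$ is now positive, and so $(A(-ir)\nu,\nu)>0$ for every non-zero positive measure $\nu$.

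\section{Appendix}

This appendix contains the proof of Lemma \ref{llow}. We keep the notation $\HH$, $A(k)$ of section 5, which makes sense for all odd $d\geq5$.

For small $k>0$ the operator $A(k)$ is invertible. Hence for each $\alpha\in S^{d-1}$ there is a unique $\phi_\alpha\in\HH$ such that the total field $e^{ik\alpha\cdot x}-G_k*\phi_\alpha$ satisfies the Dirichlet condition. The operator $S(k)-I$ in $L^2(S^{d-1})$ has the kernel
\[
-\frac{ik^{d-2}}{2(2\pi)^{d-1}}F(\theta,\alpha),\qquad F(\theta,\alpha)=\langle\phi_\alpha,e^{-ik\theta\cdot x}\rangle .
\]
The function $F$ and its derivatives in $\theta,\alpha$ are bounded as $k\to0$. So the trace norm of $S(k)-I$ is $O(k^{d-2})$. Since $2d-4\geq d+1$,
\begin{equation}\label{logs}
\log s(k)=-\frac{ik^{d-2}}{2(2\pi)^{d-1}}\int_{S^{d-1}}F(\alpha,\alpha)\,d\alpha+O(k^{d+1}).
\end{equation}

The function $u-1$ satisfies the Dirichlet condition, and so $\langle\phi,1\rangle=(\phi,\mu)$ for $\phi\in\HH$. Write $\phi_\alpha=e^{ik\alpha\cdot x}\nu$. Multiplying the total field by $e^{-ik\alpha\cdot x}$, we see that $T\nu=\mu$, where $T$ is defined in the same way as $A(k)$, with the kernel $e^{-ik\alpha\cdot x}G_k(x)$ in place of $G_k(x)$. Thus
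\begin{equation}\label{forward}
F(\alpha,\alpha)=\langle\nu,1\rangle=(T^{-1}\mu,\mu).
\end{equation}

The operator $T$ is analytic in $k$. For $d\geq5$, formula (\ref{fund}) gives the Taylor expansion $G_k=G+k^2G_2+O(k^3)$, where in this appendix $G_2$ denotes $|x|^2G/(2d-8)$. The Fourier transform of $G_2$ is $|\xi|^{-4}$. The first three Taylor coefficients of the kernel of $T$ are therefore
\[
G,\qquad -i(\alpha\cdot x)G,\qquad G_2-\tfrac12(\alpha\cdot x)^2G .
\]
Their Fourier transforms are the locally integrable functions
\[
|\xi|^{-2},\qquad -b(\xi)|\xi|^{-2},\qquad b(\xi)^2|\xi|^{-2},\qquad\text{where }\ b(\xi)=\frac{2\alpha\cdot\xi}{|\xi|^2}.
\]
The Fourier multiplier $b$ is bounded from $\HH$ to $\dot H^{-1}$. Indeed, $|\hat\phi(\xi)|\leq C\|\phi\|$ for $\phi\in\HH$ and $|\xi|\leq1$, and $|\xi|^{-4}$ is integrable near the origin. Let $\Pi$ be the orthogonal projection of $\dot H^{-1}$ onto $\HH$. Uniformly in $\alpha$,
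\[
T=I-kT_1+k^2T_2+O(k^3),\qquad T_1=\Pi b,\qquad(T_2\phi,\psi)=(b\phi,b\psi),
\]
and $T_1$ is self-adjoint in $\HH$. Hence
\[
T^{-1}=I+kT_1+k^2(T_1^2-T_2)+O(k^3).
\]
We have $(T_1\mu,\mu)=0$, because $b$ is odd and $|\hat\mu|^2$ is even. Moreover, $b\mu=-2i\,\alpha\cdot\nabla u$. Now (\ref{forward}) gives
\begin{equation}\label{Fexp}
F(\alpha,\alpha)=\cp\Ob-4k^2\big\|(I-\Pi)(\alpha\cdot\nabla u)\big\|^2+O(k^3).
\end{equation}

The orthogonal complement of $\HH$ in $\dot H^{-1}$ is the closure of $\Delta C_0^\infty(\Omega)$. Therefore, for real $f\in\dot H^{-1}$,
\[
\|(I-\Pi)f\|^2=\sup\Big\{2\langle f,w\rangle-\int|\nabla w|^2dx:\ w\in C_0^\infty(\Omega;\R)\Big\}.
\]
Taking $f=-2\partial_lu$ and summing over $l$, we obtain
\[
4\sum_{l=1}^d\|(I-\Pi)\partial_lu\|^2=Q(\Ob).
\]
The sphere $S^{d-1}$ has area $d\omega_d$, and the integral of $\alpha_i\alpha_l$ over it is $\omega_d\delta_{il}$. So (\ref{Fexp}) implies
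\[
\int_{S^{d-1}}F(\alpha,\alpha)\,d\alpha=\omega_d\big(d\cp\Ob-k^2Q(\Ob)\big)+O(k^3).
\]
Substitution into (\ref{logs}) proves Lemma \ref{llow}. \qed

\medskip
\noindent{\bf Remark.} The constants can be checked on the unit ball in $\R^5$. There $\cp B_1=8\pi^2$ and $Q=32\pi^2/3$, so Lemma \ref{llow} gives
\[
\log s=-\tfrac{2i}3k^3+\tfrac{8i}{45}k^5+O(k^6).
\]
This agrees with $\log s=2i(\delta_0+5\delta_1+\dots)$, where the phase shifts are $\delta_0=\arctan k-k$ and $\delta_1=-k^5/45+O(k^7)$.

\begin{thebibliography}{99}

\bibitem{C98} T.~Christiansen, Spectral asymptotics for compactly supported perturbations of the Laplacian on $\R^n$, Comm. Partial Differential Equations 23 (1998), 933--948.

\bibitem{C08} T.~J.~Christiansen, Resonances and balls in obstacle scattering with Neumann boundary conditions, Inverse Probl. Imaging 2 (2008), 335--340; arXiv:0801.0660.

\bibitem{DH} K.~Datchev, H.~Hezari, Inverse problems in spectral geometry, arXiv:1108.5755.

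\bibitem{DMM} G.~De Philippis, M.~Marini, E.~Mukoseeva, The sharp quantitative isocapacitary inequality, Rev. Mat. Iberoam. 37 (2021), 2191--2228.

\bibitem{DZ} S.~Dyatlov, M.~Zworski, \emph{Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.

\bibitem{FM} R.~L.~Frank, R.~W.~Matzke, Minimizers for an aggregation model with attractive--repulsive interaction, arXiv:2307.13769.

\bibitem{HZ} A.~Hassell, M.~Zworski, Resonant rigidity of $S^2$, J. Funct. Anal. 169 (1999), 604--609.

\bibitem{La} N.~S.~Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{LP} P.~D.~Lax, R.~S.~Phillips, Decaying modes for the wave equation in the exterior of an obstacle, Comm. Pure Appl. Math. 22 (1969), 737--787.

\bibitem{LL} E.~H.~Lieb, M.~Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{Lo} O.~Lopes, Uniqueness and radial symmetry of minimizers for a nonlocal variational problem, arXiv:1706.04070.

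\bibitem{Ma} P.~Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge Univ. Press, 2015.

\bibitem{PS} G.~P\'olya, G.~Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton Univ. Press, 1951.

\bibitem{SZ} J.~Sj\"ostrand, M.~Zworski, Complex scaling and the distribution of scattering poles, J. Amer. Math. Soc. 4 (1991), 729--769.

\bibitem{Z} M.~Zworski, Poisson formulae for resonances, S\'eminaire \'Equations aux D\'eriv\'ees Partielles 1996--1997, Exp. XIII, \'Ecole Polytechnique.

\end{thebibliography}

\end{document}
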